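\documentclass[11pt,a4paper,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{On the $\mathbb{Q}$-Factorializations of (Co)minuscule Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{qfact}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Xh}{\widehat{X}(\widehat{w})}
\newcommand{\Xt}{\widetilde{X}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Schmidt's theorem that the $\Q$-factorializations of a
(co)minuscule Schubert variety are the varieties obtained by ordering the peaks
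of its quiver. One explicit sequence of dominant weights yields both the
fibration structure of these varieties and enough ample divisors on them. An
ordering that produces a given $\Q$-factorialization is then found by sorting
the coordinates of an ample class. The proof works in every characteristic and
uses neither Mori dream spaces nor Perrin's structure theory.
\end{abstract}

\section{Introduction}

Singular varieties are often studied through birational models that differ from
them as little as possible. The Bott-Samelson resolutions of a Schubert variety
(see \cite{Dem74}) are explicit, but they usually contract many divisors.
Resolutions without this defect were found by Zelevinsky for Schubert varieties
in Grassmannians in \cite{Zel83}, and by Sankaran and Vanchinathan for certain
Schubert varieties in isotropic Grassmannians in \cite{SV94}.

Perrin extended these constructions to all minuscule Schubert varieties $X(w)$
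in \cite{Per07}. He encodes $w$ by a quiver, whose maximal vertices are called
peaks. To every ordering of the peaks he attaches a decomposition
$\widehat{w}=(w_1,\ldots,w_s)$ of $w$ and a birational morphism
$\widehat{\pi}: \Xh \to X(w)$. In \cite{Sch15} Schmidt characterized these
morphisms intrinsically, including the cominuscule case and positive
characteristic. Our purpose is to give a simpler proof of his result.

\begin{mainthm}
Let $X(w)$ be a (co)minuscule Schubert variety over an algebraically closed
field. For every ordering of the peaks, $\widehat{\pi}: \Xh \to X(w)$ is a
$\Q$-factorialization. Every $\Q$-factorialization of $X(w)$ is isomorphic over
$X(w)$ to one of these.
\end{mainthm}

The proof in \cite{Sch15} takes several results from \cite{Per07}: the shape of
the quivers, the description of $\Xh$ as a tower of fibrations, its Picard group,
its nef and effective cones, and the expansion of certain line bundles on the
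Bott-Samelson variety. An induction then shows that the nef cones cover the
effective cone. Thus $\Xh$ is a Mori dream space, and a result of Hu and Keel
\cite{HK00} finishes the argument.

We assume none of these results. Besides textbook facts on Schubert varieties, we
only use Stembridge's theorem that the quiver is well defined. The main idea is
the following. Let $\omega$ be the (co)minuscule weight. Expand
$w_{j+1}\cdots w_s\,\omega$ in fundamental weights, delete the negative terms,
and call the result $\nu_j$. These weights satisfy two immediate identities (see
Lemma \ref{weights}). The first one makes $\Xh$ a tower of Schubert varieties.
The second one shows that the line bundle given by $\nu_j$ has the class
$$(\underbrace{1,\ldots,1}_{j},0,\ldots,0).$$
Here the coordinates are indexed by the peaks, and only the order in which they
are listed depends on $\widehat{w}$. Hence every class with strictly decreasing
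positive coordinates is ample on $\Xh$. To identify an arbitrary
$\Q$-factorialization, it is enough to take a general ample class on it and sort
its coordinates.

Several ingredients have earlier sources. Building towers from stabilizers of
Schubert varieties goes back to \cite{SV94} and \cite[Section 5]{Per07}, and
embedding towers in products of flag varieties goes back to Magyar \cite{Mag98}.
See \cite{BS26} and \cite{BPS26} for recent work on general towers and their line
bundles. Lemma \ref{peaks} is classical (see \cite{Pro84}). Apart from the role of
the $\nu_j$, the conclusions of Lemma \ref{block} and Proposition \ref{tower} are
due to Perrin in the minuscule case. He also expands the canonical class in terms
of differences of heights of peaks, which is a precursor of formula
\eqref{abel}. The plan of comparing the ample cones of the different $\Xh$ is
Schmidt's, and the fact that an ample class determines a small modification is
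standard (compare \cite{HK00}). What we add are the weights $\nu_j$ and the
sorting argument. We do not revisit the classification of IH-small resolutions,
which \cite{Sch15} deduces from the theorem by further estimates on fibers.

Section \ref{notation} lists the standard facts we use. In Section \ref{prelim}
we introduce the weights $\nu_j$ and show that $\Xh$ is normal and that
$\widehat{\pi}$ contracts no divisor. Theorem \ref{qfact} is proved in Section
\ref{main}.

\section{Notation}
\label{notation}

We work over an algebraically closed field of any characteristic. Let $G$ be a
simple algebraic group. We take it simply connected, which does not change its
flag varieties. Fix a maximal torus and a Borel subgroup $T \subset B$, with roots
$R$, positive roots $R^+$, simple roots $S$, Weyl group $W$ and length function
$l$. A simple root $\alpha$ has a fundamental weight $\omega_\alpha$, a root
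homomorphism $e_\alpha: \mathbb{G}_a \to B$ and a minimal parabolic subgroup
$P_\alpha = B \cup Bs_\alpha B$.

For a dominant weight $\nu$, let $P(\nu)$ be the group generated by $B$ and the
$P_\alpha$ with $\langle \alpha^\vee, \nu \rangle = 0$, and let $\mathcal{O}(\nu)$
be the associated ample line bundle on $G/P(\nu)$. We put
$P^\alpha = P(\omega_\alpha)$. The Schubert variety $X_\nu(v)$ is the closure of
the cell $BvP(\nu)/P(\nu)$. We call $v \in W$ \textbf{$\nu$-minimal} if it is the
shortest element sending $\nu$ to $v\nu$. This property passes to the final
segments of any reduced expression of $v$.

We use the following facts (see \cite[II.1, II.13, II.14]{Jan03} and
\cite[Chapters 2 and 3]{BK05}).

\begin{itemize}
\item[(S1)] Schubert varieties are normal. The open cell is an affine space whose
complement is the union of the Schubert divisors, so these generate the class
group. If $v$ is $\nu$-minimal, the Schubert divisors of $X_\nu(v)$ are the
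$X_\nu(s_\gamma v)$ with $\gamma \in R^+$ such that $s_\gamma v$ is $\nu$-minimal
of length $l(v)-1$.

\item[(S2)] Let $\alpha \in S$ and $d = -\langle \alpha^\vee, v\nu \rangle \geq 0$.
Then $X_\nu(v)$ is stable under $P_\alpha$. The map
$t \mapsto e_\alpha(t)vP(\nu)$ extends to $\mathbb{P}^1$ by
$\infty \mapsto s_\alpha vP(\nu)$, and the pullback of $\mathcal{O}(\nu)$ to
$\mathbb{P}^1$ has degree $d$.

\item[(S3)] The map $G \to G/P(\nu)$ has Zariski local sections. If $L$ is the
standard Levi subgroup given by a subset of $S$, then
$L/(L \cap P(\nu)) \to G/P(\nu)$ is a closed embedding. It identifies the Schubert
varieties of the source with the $X_\nu(v)$ for $v$ in the Weyl group of $L$.

\item[(S4)] If $w = s_{\beta_1} \cdots s_{\beta_r}$ is reduced, then
$P_{\beta_1} \cdots P_{\beta_r} = \overline{BwB}$. The Bott-Samelson variety
$\Xt = P_{\beta_1} \times^B \cdots \times^B P_{\beta_r}/B$ is irreducible and
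projective of dimension $r$. We write its points as $[z_1,\ldots,z_r]$. The
condition $z_i \in B$ defines a prime divisor $Z_i$. If $w$ is $\nu$-minimal, the
product map $\pi: \Xt \to X_\nu(w)$ restricts to an isomorphism from
$\Xt^\circ = \Xt \setminus \bigcup_i Z_i$ onto the open cell.
\end{itemize}

\section{Preliminaries}
\label{prelim}

This section defines the varieties $\Xh$ and describes them by means of the
weights $\nu_j$.

\subsection{Quivers}

A fundamental weight $\omega$ is \textbf{minuscule} if
$|\langle \gamma^\vee, \omega \rangle| \leq 1$ for all $\gamma \in R$. It is
\textbf{cominuscule} if the corresponding fundamental weight of $R^\vee$ is
minuscule. In either case, the $\omega$-minimal elements $w$ and the varieties
$X(w) = X_\omega(w)$ are called (co)minuscule. Passing to $R^\vee$ rescales each
root and each fundamental weight by a positive factor and preserves $W$. So for
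statements about $W$ and about signs of pairings, we may assume that $\omega$ is
minuscule.

From now on $w \neq 1$ is (co)minuscule with reduced expression
$w = s_{\beta_1} \cdots s_{\beta_r}$.

\begin{defi}
The \textbf{quiver} $Q_w$ has the vertices $1,\ldots,r$, where $i$ has the color
$\beta_i$. It has an arrow $i \to i'$ whenever $i<i'$ and
$\langle \beta_i^\vee, \beta_{i'} \rangle \neq 0$. We write $i \succeq i'$ if there
is a path, possibly of length zero, from $i$ to $i'$. The maximal vertices are the
\textbf{peaks}, and they form the set $p(Q_w)$.
\end{defi}

In \cite{Per07} and \cite{Sch15} some arrows that are composites of others are
omitted, which does not affect the paths that exist. By \cite{Ste96}, any two
reduced expressions of a (co)minuscule element are related by exchanges of
neighboring commuting reflections. Hence $Q_w$ depends only on $w$. Vertices of
the same color are comparable, so distinct peaks have distinct colors.

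\begin{lem}
\label{peaks}
\begin{enumerate}
\item A simple root $\alpha$ satisfies $\langle \alpha^\vee, w\omega \rangle < 0$
if and only if it is the color of a peak.
\item The Schubert divisors of $X(w)$ are the $D_p = X(s_{\beta_p}w)$ for
$p \in p(Q_w)$.
\end{enumerate}
\end{lem}

\begin{proof}
As $w$ is $\omega$-minimal, the inequality in (i) is equivalent to
$l(s_\alpha w) < l(w)$. This means that some reduced expression starts with
$s_\alpha$, and the vertices that can be commuted to the front are the peaks.

For (ii) we may assume $\omega$ minuscule. Applying (i) to the final segments
gives $w\omega = \omega - \beta_1 - \cdots - \beta_r$. In the same way, the length
of any $\omega$-minimal $v$ is the sum of the coefficients of $\omega - v\omega$
in the basis $S$. If $s_\gamma w$ is as in (S1), then
$s_\gamma w\omega - w\omega = -\langle \gamma^\vee, w\omega \rangle \gamma$
therefore has coefficient sum $1$. So $\gamma$ is simple and
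$\langle \gamma^\vee, w\omega \rangle = -1$, and (i) applies. Conversely, each
$s_{\beta_p}w$ is $\omega$-minimal of length $r-1$.
\end{proof}

For a peak $p$ we put $d(p) = -\langle \beta_p^\vee, w\omega \rangle > 0$.

\begin{defi}
Let $p_1,\ldots,p_s$ be an ordering of the peaks. The \textbf{$j$-th block}
consists of the vertices $i$ with $i \preceq p_j$ and $i \not\preceq p_k$ for all
$k>j$.
\end{defi}

No arrow leads from a block to an earlier one. After commuting reflections, we can
thus assume that the blocks are consecutive intervals of $[1,r]$, ending at
$m_1 < \cdots < m_s = r$. Let $w_j$ be the product of the reflections in the
$j$-th block and $\widehat{w} = (w_1,\ldots,w_s)$. The only maximal vertex of the
$j$-th block is $p_j$. We abbreviate
$$\gamma_j = \beta_{p_j}, \quad \delta_j = \beta_{m_j}, \quad d_j = d(p_j), \quad
u_j = w_1 \cdots w_j, \quad v_j = w_{j+1} \cdots w_s.$$

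\begin{lem}
\label{weights}
The weights
$$\nu_j = v_j\omega + \sum_{k>j} d_k\,\omega_{\gamma_k} \qquad (0 \leq j \leq s)$$
are dominant. For $j \geq 1$ they satisfy
\begin{align}
w_j\nu_j &= \nu_{j-1} - d_j\,\omega_{\gamma_j}, \label{step}\\
u_j\nu_j &= w\omega + \sum_{k>j} d_k\,\omega_{\gamma_k}. \label{total}
\end{align}
\end{lem}

\begin{proof}
Let $k>j$. No arrow ends at the peak $p_k$, so all colors in the first $j$ blocks
are orthogonal to $\gamma_k$. Hence $w_1,\ldots,w_j$ fix both $\gamma_k$ and
$\omega_{\gamma_k}$. This gives the two identities, and also
$\langle \gamma_k^\vee, v_j\omega \rangle = \langle \gamma_k^\vee, w\omega \rangle
= -d_k$. The peaks of $Q_{v_j}$ are $p_{j+1},\ldots,p_s$. By Lemma
\ref{peaks}(i), all other simple coroots are nonnegative on $v_j\omega$. So
$\nu_j$ is dominant.
\end{proof}

\begin{lem}
\label{block}
Let $I_j$ be the set of colors in the $j$-th block.
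\begin{enumerate}
\item The only minimal vertex of the block is $m_j$, and $\delta_j$ is the only
$\alpha \in I_j$ with $\langle \alpha^\vee, \nu_j \rangle \neq 0$.
\item The root system with basis $I_j$ is irreducible, and in it $w_j$ is
(co)minuscule for the fundamental weight of $\delta_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mu = v_j\omega$. Since $\gamma_k \notin I_j$ for $k>j$, we have
$\langle \alpha^\vee, \mu \rangle = \langle \alpha^\vee, \nu_j \rangle \geq 0$ for
$\alpha \in I_j$. We may assume $\omega$ minuscule, so that every coroot is at
most $1$ on $\mu$. Each vertex of the block is reached from $p_j$ by a path inside
the block. Hence $I_j$ is connected in the Dynkin diagram, and
$\sum_{\alpha \in I_j} \alpha^\vee$ is a coroot. It follows that
$\langle \alpha^\vee, \mu \rangle \neq 0$ for at most one $\alpha \in I_j$.

A minimal vertex $m$ of the block can be commuted to its end. Then
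$s_{\beta_m}v_j$ and $v_j$ are distinct $\omega$-minimal elements, so
$\langle \beta_m^\vee, \mu \rangle \neq 0$. Thus all minimal vertices have the same
color, and $m_j$ is the only one. This proves (i). It also shows that $\mu$
restricts to the fundamental weight of $\delta_j$ for $I_j$, and that this weight
is minuscule. Finally, no element shorter than $w_j$ sends $\mu$ to $w_j\mu$,
because $w = u_{j-1}w_jv_j$ is $\omega$-minimal.
\end{proof}

\begin{ex}
\label{exC}
We take an example from \cite{Sch15} in type $C_4$, with Bourbaki's numbering. Let
$\omega = \omega_4$ and $w = s_3s_4s_1s_2s_3s_4$. Then
$w\omega = -2\omega_1 + 2\omega_2 - 2\omega_3 + \omega_4$, so there are two peaks,
$p$ of color $\alpha_3$ and $q$ of color $\alpha_1$. The ordering $(p,q)$ gives
$\widehat{w} = (s_3s_4,\, s_1s_2s_3s_4)$ and $\nu_1 = \omega_4$. The ordering
$(q,p)$ gives $\widehat{w} = (s_1,\, s_3s_4s_2s_3s_4)$ and
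$\nu_1 = 2\omega_1 + \omega_4$. In both cases $\nu_0 = 2\omega_2 + \omega_4$ and
$\nu_2 = \omega_4$.
\end{ex}

\subsection{Intermediate Varieties}

Each vertex $i$ defines a morphism $\Xt \to G/P^{\beta_i}$ by
$[z_1,\ldots,z_r] \mapsto z_1 \cdots z_iP^{\beta_i}$. In \cite{Per07} and
\cite{Sch15} the Bott-Samelson variety is identified with its image under the
product of these morphisms. Commuting two reflections only permutes the factors,
since $P_\alpha P_\beta = P_\beta P_\alpha$ and $P_\alpha \subset P^\beta$ for
orthogonal simple roots. The intermediate variety is obtained by keeping the
factors at the minimal vertices of the blocks. By Lemma \ref{block}(i), this reads
as follows.

\begin{defi}
The \textbf{intermediate variety} $\Xh$ is the image of
$$\widetilde{\pi}: \Xt \to \prod_{j=1}^s G/P^{\delta_j}, \qquad
[z_1,\ldots,z_r] \mapsto (z_1 \cdots z_{m_j}P^{\delta_j})_j.$$
The last factor is $G/P(\omega)$, and the projection to it defines
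$\widehat{\pi}: \Xh \to X(w)$.
\end{defi}

The variety $\Xh$ is projective, and $\widehat{\pi}$ is birational because
$\pi = \widehat{\pi} \circ \widetilde{\pi}$ is. A birational morphism is
\textbf{Mori-small} if it maps every prime divisor onto a divisor.

We now replace $P^{\delta_j}$ by the group $P_j = P(\nu_j)$, which it contains by
Lemma \ref{block}(i). Put
$$V_j = \bigl\{ (g_1P_1,\, g_1g_2P_2,\, \ldots,\, g_1 \cdots g_jP_j) \ \big| \
g_k \in \overline{Bw_kB} \bigr\} \subset \prod_{k=1}^j G/P_k.$$
By (S4) this is an image of $\Xt$, hence a closed subvariety.

\begin{prop}
\label{tower}
The projections $G/P_j \to G/P^{\delta_j}$ induce an isomorphism $V_s \to \Xh$.
Moreover, $\Xh$ is normal and $\widehat{\pi}$ is Mori-small.
\end{prop}

\begin{proof}
Let $F_j = X_{\nu_j}(w_j) \subset G/P_j$. If $\alpha \in S$ satisfies
$\langle \alpha^\vee, \nu_{j-1} \rangle = 0$, then
$\langle \alpha^\vee, w_j\nu_j \rangle \leq 0$ by \eqref{step}. So $F_j$ is stable
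under $P_{j-1}$ by (S2). It follows that
\begin{equation}
\label{fiber}
V_j = \{ (x_1,\ldots,x_j) \ | \ (x_1,\ldots,x_{j-1}) \in V_{j-1}, \
x_j \in gF_j \},
\end{equation}
where $g$ is \emph{any} element with $x_{j-1} = gP_{j-1}$. (For $j=1$ we let $V_0$
be a point and $g=1$.) By (S3) we can choose $g$ as a morphism locally on
$V_{j-1}$. Thus $V_j \to V_{j-1}$ is locally trivial with fiber $F_j$, and $V_s$
is normal by (S1).

Let $L$ be the Levi subgroup given by $I_j$. Lemma \ref{block}(i) says that
$L \cap P_j = L \cap P^{\delta_j}$. By (S3), $F_j$ is the Schubert variety of
$w_j$ in $L/(L \cap P^{\delta_j})$, and $F_j \to G/P^{\delta_j}$ is a closed
embedding. The local trivializations above now show that
$V_j \to V_{j-1} \times G/P^{\delta_j}$ is a closed embedding. By induction so is
$V_s \to \prod_j G/P^{\delta_j}$, and its image is $\Xh$.

By Lemma \ref{block}(ii), $F_j$ is a (co)minuscule Schubert variety with a single
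peak. By Lemma \ref{peaks}(ii), it is the union of its open cell and
$X_{\nu_j}(s_{\gamma_j}w_j)$. Given a point of $V_s$, we can therefore use
\eqref{fiber} to choose $g_1,\ldots,g_s$ one after another so that each $g_j$ lies
in $Bw_jB$ or in $\overline{Bs_{\gamma_j}w_jB}$. By (S4) this means
$$\Xh = \widetilde{\pi}(\Xt^\circ) \cup
\bigcup_{p \in p(Q_w)} \widetilde{\pi}(Z_p).$$
So a prime divisor of $\Xh$ either equals some $\widetilde{\pi}(Z_p)$ or has a
dense open subset inside $\widetilde{\pi}(\Xt^\circ)$. In the first case its image
is $\pi(Z_p) = D_p$. In the second case $\widehat{\pi}$ is injective on that
subset. In both cases the image is a divisor.
\end{proof}

\section{$\Q$-Factorialization}
\label{main}

\begin{defi}
A \textbf{$\Q$-factorialization} of a normal projective variety $X$ consists of a
normal, projective, $\Q$-factorial variety $Y$ and a Mori-small birational
morphism $f: Y \to X$.
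\end{defi}

\begin{thm}
\label{qfact}
Let $X(w)$ be a (co)minuscule Schubert variety over an algebraically closed
field. For every ordering of the peaks, $\widehat{\pi}: \Xh \to X(w)$ is a
$\Q$-factorialization. Every $\Q$-factorialization of $X(w)$ is isomorphic over
$X(w)$ to one of these.
\end{thm}

Write $X = X(w)$. Let $f: Y \to X$ be Mori-small with $Y$ normal and projective.
As $X$ is normal, $f$ is an isomorphism over an open set whose complement has
codimension at least two. By smallness, the preimage of this complement has
codimension at least two as well. We use this to identify $\Cl(Y)$ with $\Cl(X)$.

We first put coordinates on $\Cl(X)_\Q$ that do not involve an ordering. Let
$X' \subset X$ be the union of the $B$-orbits of codimension at most one. This
open set meets no $B$-stable closed subset of codimension at least two. In
particular $X'$ is smooth, $\Cl(X) = \operatorname{Pic}(X')$, and each of the
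$B$-equivariant morphisms $\widehat{\pi}$ is an isomorphism over $X'$. For a peak
$p$, (S2) provides a curve
$$c_p: \mathbb{P}^1 \to X', \qquad t \mapsto e_{\beta_p}(t)\,wP(\omega).$$
For $A \in \Cl(X)_\Q$ we define
$$a_p(A) = \frac{\deg c_p^*A}{d(p)}.$$
By (S2), the class of $\mathcal{O}(\omega)$ has all coordinates equal to $1$.

Given an ordering $p_1,\ldots,p_s$, we identify $\Xh$ with $V_s$ by Proposition
\ref{tower}. Let $\mathcal{L}_j$ be the class of the pullback of
$\mathcal{O}(\nu_j)$ under $\Xh \to G/P_j$.

\begin{lem}
\label{coords}
The map $(a_p)_p: \Cl(X)_\Q \to \Q^{p(Q_w)}$ is an isomorphism, and
$$a_{p_k}(\mathcal{L}_j) =
\begin{cases} 1 & \text{if } k \leq j, \\ 0 & \text{if } k > j. \end{cases}$$
\end{lem}

\begin{proof}
The curve $c_p$ maps $\mathbb{A}^1$ to the open cell of $X$ and $\infty$ to the
open cell of $D_p$. Hence $a_p(D_p) > 0$ and $a_p(D_q) = 0$ for $q \neq p$. The
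$D_q$ generate $\Cl(X)$ by (S1) and Lemma \ref{peaks}(ii), so the first claim
follows.

The lift of $c_{p_k}$ to $V_s$ is
$t \mapsto e_{\gamma_k}(t)\,(u_1P_1,\ldots,u_sP_s)$. By \eqref{total}, the number
$-\langle \gamma_k^\vee, u_j\nu_j \rangle$ equals $d_k$ for $k \leq j$ and $0$ for
$k>j$. By (S2), it is the degree of $\mathcal{L}_j$ on this curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qfact}]
By Proposition \ref{tower}, the projective variety $\Xh$ is normal and
$\widehat{\pi}$ is Mori-small. By Lemma \ref{coords}, the Cartier classes
$\mathcal{L}_1,\ldots,\mathcal{L}_s$ span $\Cl(\Xh)_\Q$. So $\Xh$ is
$\Q$-factorial.

Conversely, let $f: Y \to X$ be a $\Q$-factorialization and let $A$ be an ample
class on $Y$. Adding a large multiple of the globally generated class
$f^*\mathcal{O}(\omega)$ keeps $A$ ample and makes all its coordinates positive.
Since $Y$ is $\Q$-factorial, ampleness is an open condition in $\Cl(Y)_\Q$. So we
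may also assume that the coordinates are distinct. Order the peaks so that
$$a_{p_1}(A) > a_{p_2}(A) > \cdots > a_{p_s}(A) > 0,$$
and form $\Xh$ for this ordering. Lemma \ref{coords} gives
\begin{equation}
\label{abel}
A = \sum_{j=1}^{s-1} \bigl( a_{p_j}(A) - a_{p_{j+1}}(A) \bigr)\,\mathcal{L}_j
+ a_{p_s}(A)\,\mathcal{L}_s.
\end{equation}
All coefficients are positive, so the right side is the restriction of an ample
class on $\prod_j G/P_j$. Thus $A$ is ample on $\Xh$ as well as on $Y$.

Choose an open set $U \subset X$, with complement of codimension at least two,
over which $f$ and $\widehat{\pi}$ are both isomorphisms. Let $D$ be a divisor on
$U$ representing a multiple of $A$ that is very ample on both $Y$ and $\Xh$. By
normality,
$$H^0(Y,\mathcal{O}(D)) = H^0(U,\mathcal{O}(D)) = H^0(\Xh,\mathcal{O}(D)).$$
These sections embed both varieties as the closure of the same image of $U$ in
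projective space. The resulting isomorphism $Y \cong \Xh$ is the identity on $U$,
so it commutes with the morphisms to $X$.
\end{proof}

\begin{ex}
In Example \ref{exC}, a $\Q$-factorialization with an ample class satisfying
$a_p > a_q$ comes from $\widehat{w} = (s_3s_4,\, s_1s_2s_3s_4)$. One with an ample
class satisfying $a_q > a_p$ comes from $\widehat{w} = (s_1,\, s_3s_4s_2s_3s_4)$.
\end{ex}

\end{document}
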